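\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\w}{\wedge}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\overline\partial}
\newcommand{\aut}{\mathfrak a}

\title{A Direct Construction of Bihermitian Structures\\ on Compact K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification}. Primary 53C55; Secondary 53D17, 32G05.}
\footnotetext{\textit{Key words and phrases}. bihermitian structures, holomorphic Poisson surfaces, Kodaira--Spencer class.}}

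\begin{abstract}
Goto proved that a K\"ahler metric on a compact surface with a non-zero holomorphic Poisson structure deforms to bihermitian structures $(J,J^-_t,h_t)$ in which the first complex structure stays fixed. We give a short proof. A single line bundle valued equation is solved by the implicit function theorem, and $J^-_t$ and $h_t$ are written down explicitly from the solution. Generalized geometry, obstruction theory and power series are not needed, and all Poisson K\"ahler surfaces are treated together. We also prove that if the Kodaira--Spencer class is non-zero, the family can be chosen so that $J^-_t$ is inequivalent to $J$ for every small $t\neq0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected manifold. A \emph{bihermitian structure} $(J^+,J^-,h)$ on $X$ is a Riemannian metric $h$ together with two $h$-orthogonal complex structures. Put $\omega_\pm=h(J^\pm\cdot,\cdot)$ and $d^c_\pm=\I(\dbar_\pm-\partial_\pm)$. The \emph{torsion condition} requires that
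\begin{equation}\label{eq:torsion}
-d^c_+\omega_+=d^c_-\omega_-=db
\end{equation}
for some real $2$-form $b$. The structure is called \emph{non-trivial} if $J^+\neq\pm J^-$ at some point, and \emph{distinct} if $(X,J^+)$ and $(X,J^-)$ are not biholomorphic.

Apostolov, Gauduchon and Grantcharov \cite{AGG} asked which complex surfaces carry non-trivial bihermitian structures, and Hitchin \cite{Hi2} constructed them on del Pezzo surfaces. The K\"ahler case was settled by the main theorem of Goto's paper \cite{Go2}, which we prove again here. Below, $\beta\cdot\omega$ is the contraction of $\beta$ with $\omega$, a $\dbar$-closed $T^{1,0}$-valued $(0,1)$-form, and $\Theta$ is the holomorphic tangent sheaf.

\medskip\noindent
{\bf Theorem \ref{th:main}.} {\it Let $S=(X,J)$ be a compact K\"ahler surface with K\"ahler form $\omega$ and metric $g$, and let $\beta\neq0$ be a holomorphic Poisson structure on $S$. Then $(J,J,g)$ extends to a smooth family $(J,J^-_t,h_t)$ of bihermitian structures with the torsion condition and the same orientation, non-trivial for $t\neq0$, such that
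$$
\frac d{dt}J^-_t\Big|_{t=0}=-2(\beta\cdot\omega+\ol\beta\cdot\omega).
$$
If $[\beta\cdot\omega]\neq0$ in $H^1(S,\Theta)$, the family can be chosen to be distinct for all $t\neq0$.}

\medskip\noindent
As in \cite{Go2}, this answers the question for K\"ahler surfaces.

\medskip\noindent
{\bf Corollary \ref{cor:iff}.} {\it For a compact K\"ahler surface, the existence of a non-trivial bihermitian structure with the torsion condition and the same orientation is equivalent to the existence of a non-zero holomorphic Poisson structure.}

\medskip
Goto's proof combines his unobstructedness theorem for K-deformations of generalized complex structures with the stability theorem of \cite{Go1}. (Neither is used or reproved here.) Two shorter routes have been found since. Gualtieri \cite{Gu2} works in all dimensions, using Dirac structures and the unobstructedness theorem of Hitchin \cite{Hi3}; see \cite[Theorem 2.6]{APS} for a recent statement. The closest work to ours, and the simplest earlier proof we know, is that of Apostolov, Bailey and Dloussky \cite[Section 3]{ABD}, which covers Kodaira dimension $-\infty$. They start from Gualtieri's theorem \cite[Theorem 6.2]{Gu1}, which produces a generalized K\"ahler structure from a closed $2$-form satisfying a quadratic tensor equation. They solve the $(0,2)$-part of that equation by a power series, show by induction that its $(1,1)$-part holds as well, prove convergence by majorants, and finish with elliptic regularity.

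Our proof rests on the meromorphic $2$-form $\Omega$ inverse to $\beta$. We look for a real closed $2$-form $F$ with
$$
(\Omega-\I F)^2=0 .
$$
This is one complex equation, so there is no $(1,1)$-part to check. The kernel of $\Omega-\I F$ is involutive because the form is closed, and this replaces Gualtieri's theorem. After contraction with $\beta$ the equation is smooth across the poles of $\Omega$. At $\beta=0$ it is linear and can always be solved, because every $(0,2)$-form on $S$ is the $(0,2)$-part of a real closed form. Hence the implicit function theorem replaces the series and its estimates, and K3 surfaces and tori need no separate treatment.

Several ingredients are taken from earlier work. The description of bihermitian surfaces by closed forms of square zero is due to \cite[Theorem 2]{AGG}, and the form $F$ appears in \cite[Section 5]{Hi2}. The formula for $J^-$ is Gualtieri's \cite{Gu1}. The relation between taming symplectic forms and \eqref{eq:torsion} is found in \cite{OP,EFG}. The correction term $d\dbar^*u$ and the elliptic equation for $u$ occur in \cite{ABD}, where they serve to show that the sum of the series is smooth. Our contribution is to arrange these so that the rest of the machinery drops out. Only standard elliptic theory and the Newlander--Nirenberg theorem are quoted in the proof.

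The last assertion of Theorem \ref{th:main} is inferred in \cite{Go2} directly from the non-vanishing of the Kodaira--Spencer class. That inference fails for general families (Remark \ref{rem:tori}), so we supply a proof. It is independent of the existence argument.

Section 2 turns a solution $F$ into a bihermitian structure. Section 3 finds $F$ and proves the theorem. Section 4 contains the proposition needed for distinctness, and Section 5 gives examples.

\section{Bihermitian structures in terms of closed 2-forms}

Let $S=(X,J)$ be a connected complex surface. A holomorphic Poisson structure on $S$ is simply a holomorphic section $\beta$ of $\w^2T^{1,0}$. We assume $\beta\not\equiv0$, so the complement of its zero locus $D$ is dense.

For a bivector $\pi$ and a $2$-form $F$ we write $\pi\cdot F$ for the endomorphism $v\mapsto\pi(i_vF,\cdot)$ of $TX\otimes\C$. (Any other normalization of the contraction amounts to rescaling $\beta$.) In holomorphic coordinates, let $\beta=f\,\partial_1\w\partial_2$, that is, $\beta(\xi,\eta)=f(\xi_1\eta_2-\xi_2\eta_1)$. Define
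$$
\Omega=\frac{dz_1\w dz_2}f,\qquad
\iota_\beta(dz_1\w dz_2\w d\ol z_1\w d\ol z_2)=f\,d\ol z_1\w d\ol z_2 .
$$
Then $\Omega$ is a holomorphic, hence closed, $2$-form on $X\setminus D$, and $\iota_\beta:\w^4\to\w^{0,2}$ is a smooth bundle map on the whole of $X$. For a $4$-form $\mu$ and a complex vector $v$ we have, on $X\setminus D$,
\begin{equation}\label{eq:inverse}
\Omega\w\iota_\beta\mu=\mu,\qquad \beta(i_v\Omega,\cdot)=-v^{1,0}.
\end{equation}

\begin{proposition}\label{prop:F}
Let $F$ be a real closed $2$-form such that $F(x,Jx)>0$ for all real vectors $x\neq0$ and
\begin{equation}\label{eq:F}
2F^{0,2}=\I\,\iota_\beta(F\w F).
\end{equation}
Put $J^+=J$ and
$$
J^-=J-2(\beta+\ol\beta)\cdot F,\qquad h(x,y)=\tfrac12\big(F(x,Jy)+F(y,Jx)\big).
$$
Then $(J^+,J^-,h)$ is a bihermitian structure with the torsion condition and the same orientation. Moreover $J^-\neq-J$ at every point, and $J^-=J$ exactly on $D$.
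\end{proposition}

\begin{proof}
On $X\setminus D$ consider the closed form $\Psi=\Omega-\I F$. It vanishes nowhere since $F^{1,1}>0$. By \eqref{eq:inverse} and \eqref{eq:F},
$$
\Psi\w\Psi=-2\I\,\Omega\w F^{0,2}-F\w F=0 .
$$
Hence $N=\ker\Psi\subset TX\otimes\C$ is a subbundle of rank two. It is involutive because $d\Psi=0$.

Let $v\in N$. Then $i_vF=-\I\,i_v\Omega$ is of type $(1,0)$. So $(\ol\beta\cdot F)v=0$, while $(\beta\cdot F)v=\I\,v^{1,0}$ by \eqref{eq:inverse}. Therefore
$$
J^-v=Jv-2\I\,v^{1,0}=-\I\,v .
$$
As $J^-$ is real, it acts by $\I$ on $\ol N$. Thus $TX\otimes\C=N\oplus\ol N$, and $J^-$ is an integrable complex structure on $X\setminus D$ with $(0,1)$-bundle $N$. We also have
\begin{equation}\label{eq:adjoint}
F(J^-x,y)=-F(x,Jy).
\end{equation}
Indeed, for $x\in N$ both sides equal $-\I F(x,y)$ because $i_xF$ is of type $(1,0)$, and the case $x\in\ol N$ follows by conjugation. The tensor $J^-$ is smooth on $X$. By continuity, $(J^-)^2=-1$, the vanishing of the Nijenhuis tensor and \eqref{eq:adjoint} hold on all of $X$.

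Let $F^{p,q}_\pm$ be the components of $F$ with respect to $J^\pm$, and put $b_\pm=\I(F^{2,0}_\pm-F^{0,2}_\pm)$. Then
$$
F(x,J^\pm y)=F^{1,1}_\pm(x,J^\pm y)+b_\pm(x,y)
$$
is the decomposition into symmetric and skew parts. By \eqref{eq:adjoint}, the bilinear forms $F(\cdot,J^+\cdot)$ and $F(\cdot,J^-\cdot)$ are transposes of each other. So both have symmetric part $h$, and $b_+=-b_-$. It follows that the metric $h$ is Hermitian for both $J^\pm$, with $\omega_\pm=F^{1,1}_\pm$. The $(2,1)$- and $(1,2)$-components of $dF=0$ give
$$
d^c_\pm\omega_\pm=\I\big(\dbar_\pm F^{1,1}_\pm-\partial_\pm F^{1,1}_\pm\big)
=\I\big(-\partial_\pm F^{0,2}_\pm+\dbar_\pm F^{2,0}_\pm\big)=db_\pm ,
$$
which is \eqref{eq:torsion} with $b=b_-$.

Finally, $F\w F=\omega_\pm^2+2F^{2,0}_\pm\w F^{0,2}_\pm$ is positive for both orientations, so they agree. We have $J^-\neq-J$ because $F(x,J^-x)=F(x,Jx)>0$. Since $F$ is non-degenerate, $J^-=J$ precisely where $\beta=0$.
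\end{proof}

\section{Bihermitian structures on compact K\"ahler surfaces}

Now let $S$ be compact, with K\"ahler form $\omega$ and metric $g=\omega(\cdot,J\cdot)$. We solve \eqref{eq:F} for the Poisson structures $\lambda\beta$ with $\lambda\in\C$ small.

\begin{lemma}\label{lem:solve}
There are a disc $B\subset\C$ centred at $0$ and a smooth family of real closed $2$-forms $F_\lambda$, $\lambda\in B$, such that $F_0=\omega$ and
\begin{equation}\label{eq:Flambda}
2F_\lambda^{0,2}=\I\,\lambda\,\iota_\beta(F_\lambda\w F_\lambda).
\end{equation}
\end{lemma}

\begin{proof}
On $(0,2)$-forms the Dolbeault Laplacian is $\Delta=\dbar\,\dbar^*$. Let $H$ be the $L^2$-projection onto its kernel, which consists of smooth $d$-closed forms. Fix $0<\alpha<1$. By Hodge theory and the Schauder estimates, $\Delta+H:C^{k+2,\alpha}\to C^{k,\alpha}$ is an isomorphism for every $k\geq0$.

For a $(0,2)$-form $u$, the form
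$$
F(u)=\omega+2\,\mathrm{Re}\,(d\,\dbar^*u+Hu)
$$
is real and closed, and $F(u)^{0,2}=(\Delta+H)u$. So we have to solve
$$
\Phi(\lambda,u):=(\Delta+H)u-\tfrac12\I\,\lambda\,\iota_\beta\big(F(u)\w F(u)\big)=0 .
$$
Here $\Phi:\C\times C^{k+2,\alpha}\to C^{k,\alpha}$ is a continuous polynomial map of real Banach spaces, with $\Phi(0,0)=0$ and $\partial_u\Phi(0,0)=\Delta+H$. The implicit function theorem, with $k=0$, gives a locally unique solution $u_\lambda\in C^{2,\alpha}$, smooth in $\lambda\in B$, with $u_0=0$. We put $F_\lambda=F(u_\lambda)$.

It remains to check smoothness on $B\times X$. Shrink $B$ so that $L_\lambda=\partial_u\Phi(\lambda,u_\lambda):C^{2,\alpha}\to C^{0,\alpha}$ is invertible and its principal symbol, being close to that of $\Delta$, is elliptic. Regard the smooth form $Hu_\lambda$ as a coefficient of the equation. A $C^{2,\alpha}$ solution of a smooth second order system that is elliptic at the solution is smooth \cite[Appendix, Theorem 41]{Be}. Hence $u_\lambda$ is smooth. Then $L_\lambda$ has smooth coefficients, so by linear elliptic regularity it is an isomorphism $C^{k+2,\alpha}\to C^{k,\alpha}$ for all $k$. The implicit function theorem at $(\lambda,u_\lambda)$ in these spaces, together with local uniqueness, shows that $\lambda\mapsto u_\lambda$ is smooth into every $C^{k+2,\alpha}$.
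\end{proof}

The derivative at $t=0$ of a family of complex structures through $J$ has the form $A+\ol A$, where $A$ is a $\dbar$-closed $T^{1,0}$-valued $(0,1)$-form. As in \cite{Go2}, we call $[A]\in H^1(S,\Theta)$ its Kodaira--Spencer class. The definition by Beltrami differentials differs from this one by a constant factor.

\begin{theorem}\label{th:main}
Let $S=(X,J)$ be a compact K\"ahler surface with K\"ahler form $\omega$ and metric $g$, and let $\beta\neq0$ be a holomorphic Poisson structure on $S$. There is a smooth family $(J,J^-_t,h_t)$, $|t|<\varepsilon$, of bihermitian structures with the torsion condition and the same orientation which has the following properties.
\begin{enumerate}
\item[\rm(1)] $J^-_0=J$, $h_0=g$ and $\frac d{dt}J^-_t|_{t=0}=-2(\beta\cdot\omega+\ol\beta\cdot\omega)$. In particular, the Kodaira--Spencer class of $\{J^-_t\}$ is $-2[\beta\cdot\omega]$.
\item[\rm(2)] For $t\neq0$ the structure is non-trivial: $J^-_t\neq\pm J$ wherever $\beta\neq0$.
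\item[\rm(3)] If $[\beta\cdot\omega]\neq0$ in $H^1(S,\Theta)$, then $(X,J^-_t)$ is not biholomorphic to $S$ for any $t\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $F_\lambda$ from Lemma \ref{lem:solve}, and shrink $B$ so that $F_\lambda(x,Jx)>0$ for $x\neq0$. Put
\begin{equation}\label{eq:Jlambda}
J_\lambda=J-2(\lambda\beta+\ol{\lambda\beta})\cdot F_\lambda,\qquad
g_\lambda(x,y)=\tfrac12\big(F_\lambda(x,Jy)+F_\lambda(y,Jx)\big).
\end{equation}
For $\lambda=0$ the triple $(J,J_\lambda,g_\lambda)$ is the K\"ahler structure $(J,J,g)$. For $\lambda\neq0$, Proposition \ref{prop:F} applied to $\lambda\beta$ shows that it is bihermitian with the torsion condition and the same orientation, and that $J_\lambda\neq\pm J$ off $D$. Fix $s\in\R$, and for small real $t$ set
$$
\lambda(t)=t+\I\,st^2,\qquad J^-_t=J_{\lambda(t)},\qquad h_t=g_{\lambda(t)} .
$$
Then (2) holds, and (1) follows from \eqref{eq:Jlambda} and $F_0=\omega$. For these two assertions one may take $s=0$.

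Suppose that $[\beta\cdot\omega]\neq0$. By \eqref{eq:Jlambda}, the Kodaira--Spencer map of the family $\{J_\lambda\}$ at $0$ is $w\mapsto-2w[\beta\cdot\omega]$, $w\in\C$, which is injective. By Proposition \ref{prop:countable} below, after shrinking $B$ there are at most countably many $\lambda\in B$ with $(X,J_\lambda)\cong S$. The punctured parabolas $\{t+\I\,st^2:t\neq0\}$, $s\in\R$, are pairwise disjoint, so one of them contains no such $\lambda$. For this $s$ we obtain (3).
\end{proof}

\begin{corollary}\label{cor:iff}
For a compact K\"ahler surface $S=(X,J)$, the existence of a non-trivial bihermitian structure $(J,J^-,h)$ with the torsion condition and the same orientation is equivalent to the existence of a non-zero holomorphic Poisson structure.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{th:main}. For the other, \eqref{eq:torsion} implies that the bivector $[J,J^-]h^{-1}$ is the real part of a holomorphic Poisson structure on $S$; see \cite{AGG} and \cite[Proposition 5]{Hi1}. In real dimension four, two orthogonal complex structures with the same orientation commute only at points where they agree up to sign. So this Poisson structure is non-zero.
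\end{proof}

\section{The distinctness}

\begin{remark}\label{rem:tori}
A family with non-zero Kodaira--Spencer class may contain its central fibre arbitrarily close to the origin. Kodaira and Spencer \cite{KS} observed such repetitions among tori. For example, let $T_c$ be the quotient of $\C^2$ by the lattice generated by $(1,0)$, $(\I,0)$, $(0,1)$ and $(c,\sqrt{-2})$. The family $\{T_c\}_{c\in\R}$ has non-zero Kodaira--Spencer class. Changes of lattice basis and the shears $(z_1,z_2)\mapsto(z_1+mz_2,z_2)$, $m\in\Z[\I]$, show that $T_c\cong T_0$ for all $c$ in the dense set $\Z+\sqrt2\,\Z$.
\end{remark}

What remains true is the following. The proof is a slice argument in the manner of Kuranishi; compare \cite[Proposition K2]{Me}.

\begin{proposition}\label{prop:countable}
Let $\{J_\lambda\}_{\lambda\in B}$ be a smooth family of complex structures on a compact manifold $X$, whose real linear Kodaira--Spencer map $\C=T_0B\to H^1(X,\Theta)$ is injective. After shrinking $B$, the set
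$$
\Sigma=\{\lambda\in B:(X,J_\lambda)\text{ is biholomorphic to }(X,J_0)\}
$$
is at most countable.
\end{proposition}

\begin{proof}
Fix a Riemannian metric, and let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the Sobolev norms of order $0$ and $1$. For $w\in\C=T_\lambda B$ and a real vector field $v$, put
$$
P_\lambda(w,v)=\partial_wJ_\lambda+\mathcal L_vJ_\lambda,\qquad
\aut_\lambda=\{v:\mathcal L_vJ_\lambda=0\},
$$
where $\partial_w$ is the real directional derivative. The space $\aut_\lambda$ of holomorphic vector fields is finite dimensional. Let $p$ be the $L^2$-projection onto $\aut_0$.

The $T^{1,0}\otimes\w^{0,1}$-component of $\mathcal L_vJ_0$ is $2\I\,\dbar v^{1,0}$. So the hypothesis says that $P_0$ is injective on $\C\times\ker p$. Since $\dbar$ has injective symbol on sections, the elliptic estimate and Rellich's lemma give
\begin{equation}\label{eq:estimate}
|w|+\|v\|_1\leq C\|P_\lambda(w,v)\|_0\qquad\text{whenever }p(v)=0,
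\end{equation}
for $\lambda=0$. The coefficients of $P_\lambda$ are continuous in $\lambda$. After shrinking $B$ and enlarging $C$, we therefore have \eqref{eq:estimate} for all $\lambda\in B$.

Suppose that $\Sigma$ is uncountable, and choose a biholomorphism $f_\lambda:(X,J_0)\to(X,J_\lambda)$ for each $\lambda\in\Sigma$. The $C^1$-topology on $\mathrm{Diff}(X)$ is second countable, so the uncountable set of pairs $(\lambda,f_\lambda)$ has a non-isolated point $(\lambda,f_\lambda)$. We obtain non-zero $w_k\to0$ and diffeomorphisms $\varphi_k=f_{\lambda+w_k}\circ f_\lambda^{-1}$, tending to the identity in $C^1$, with
\begin{equation}\label{eq:iso}
\varphi_k^*J_{\lambda+w_k}=J_\lambda .
\end{equation}

Write a diffeomorphism $\varphi$ near the identity as $\varphi(x)=\exp_xv_\varphi(x)$. We claim that $p(v_{\varphi_k})=0$ can be arranged. By \eqref{eq:estimate}, $p:\aut_\lambda\to\aut_0$ is injective, and it is bijective because $\lambda\in\Sigma$ makes the dimensions equal. Let $e^\xi$ be the time one flow of $\xi\in\aut_\lambda$. Near $0\in\aut_\lambda$, the maps $\xi\mapsto p(v_{\varphi_k\circ e^\xi})$ converge in $C^1$ to $\xi\mapsto p(v_{e^\xi})$, which vanishes at $0$ and has the invertible derivative $p$ there. So for large $k$ they have zeros $\xi_k\to0$. Replacing $\varphi_k$ by $\varphi_k\circ e^{\xi_k}$ preserves \eqref{eq:iso} and the convergence to the identity, and proves the claim.

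Put $v_k=v_{\varphi_k}$. The value of $\varphi^*J_{\lambda+w}-J_\lambda$ at a point is a smooth function of $w$ and of the $1$-jet of $v_\varphi$ at that point. It vanishes at the origin and has linear part $P_\lambda(w,v_\varphi)$. Thus \eqref{eq:iso} gives the pointwise bound
$$
|P_\lambda(w_k,v_k)|\leq C'\big(|w_k|+|v_k|+|\nabla v_k|\big)^2 .
$$
Since $w_k\to0$ and $v_k\to0$ in $C^1$, we get $\|P_\lambda(w_k,v_k)\|_0=o\big(|w_k|+\|v_k\|_1\big)$. This contradicts \eqref{eq:estimate}, as $w_k\neq0$.
\end{proof}

\section{Applications}

We recall Goto's criterion \cite[Section 8]{Go2} for the hypothesis of Theorem \ref{th:main}\,(3).

\begin{proposition}
If some compact curve $C\subset S$ is disjoint from $D$, then $[\beta\cdot\omega]\neq0$ for every K\"ahler form $\omega$.
\end{proposition}

\begin{proof}
If $\beta\cdot\omega=\dbar v$ for a $(1,0)$-vector field $v$, then \eqref{eq:inverse} gives $\omega=-\dbar(i_v\Omega)$ on $X\setminus D$. Stokes' theorem yields $\int_C\omega=0$, which is impossible.
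\end{proof}

For a compact Riemann surface $R$, the canonical Poisson structure of $T^*R$ extends to $\mathbb P(T^*R\oplus\mathcal O_R)$ and does not vanish on the zero section. Hence Theorem \ref{th:main} recovers the distinct bihermitian structures of \cite{Go2} on these ruled surfaces. On a K3 surface or a torus, $\beta$ induces an isomorphism $H^{1,1}(S)\cong H^1(S,\Theta)$. There, too, every K\"ahler metric is a limit of distinct bihermitian structures with $J^+=J$.

\end{document}
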